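\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\avg}{\frac{1}{N}\sum_{k=0}^{N-1}}

\title{A short proof of the simultaneous version of Host's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be an ergodic $\times p$ invariant measure of positive entropy, and let $m>n>1$ be integers with $m$ independent of $p$. In 2019, Algom proved that for $\mu$ almost every $x$ the $(\times m,\times n)$ orbit of $(x,x)$ equidistributes for $\lambda\times\mu$ if $n=p$, and for $\lambda\times\lambda$ if $n$ is independent of $p$, where $\lambda$ is Lebesgue measure. We give a short, self-contained proof. It simplifies Hochman's argument for a single base, and applies it to any sequence of frequencies asymptotic to a geometric progression whose ratio is independent of $p$. The second coordinate then contributes only a negligible error. The method also handles any number of bases, including bases smaller than $p$.
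\end{abstract}

\section{Introduction}
\subsection{Background and main results}
For an integer $p\geq 2$ write
$$T_p(x)=p\cdot x \mod 1,$$
a map of $\mathbb{T}=\mathbb{R}/\mathbb{Z}$, which we identify with $[0,1)$. A real number $\beta>1$ is independent of $p$, written $\beta\not\sim p$, if $\log\beta/\log p$ is irrational. Lebesgue measure is denoted by $\lambda$.

Let $\mu$ be a $T_p$ invariant ergodic probability measure of positive entropy. Host \cite{Host} proved that $\mu$ almost every point is normal in every base $m$ coprime to $p$. Lindenstrauss \cite{Lin} weakened the coprimality assumption, and Hochman and Shmerkin \cite{HS} replaced it by $m\not\sim p$. Hochman \cite{Hoc} later gave a short proof of this last result. So a typical point equidistributes for $\lambda$ under $T_m$, while it equidistributes for $\mu$ under $T_p$. Algom determined the joint distribution of such orbits, and our purpose is to give a simple proof of his Theorem.

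\begin{theorem}[Algom, \cite{Alg}, Theorem 1.1] \label{Main}
Let $\mu$ be a $T_p$ invariant ergodic probability measure with $\dim\mu>0$, and let $m>n>1$ be integers with $m\not\sim p$.
\begin{enumerate}
\item If $n=p$, then for $\mu$ almost every $x$
$$\avg \delta_{(T_m^k x,\,T_n^k x)}\rightarrow \lambda\times\mu \quad\text{weak-*}.$$
\item If $n\not\sim p$, then for $\mu$ almost every $x$
$$\avg \delta_{(T_m^k x,\,T_n^k x)}\rightarrow \lambda\times\lambda \quad\text{weak-*}.$$
\end{enumerate}
\end{theorem}

By the classical formula $\dim\mu=h(\mu,T_p)/\log p$ (see \cite{Bil}), the hypothesis on the dimension says that the entropy is positive. We use it only in this form.

The proof in \cite{Alg} starts from the Hochman--Shmerkin Theorem, which gives the marginals of a limit measure of the orbit, and then studies the fibers of this measure. It relies on the scenery flow and its spectrum, a Marstrand type projection Theorem, the Ledrappier--Young formula, and the growth of entropy under convolution. None of these is used here, nor is any form of Host's Theorem. Apart from basic facts on stationary processes, we need Birkhoff's ergodic Theorem, the Riemann--Lebesgue Lemma, and the equidistribution of irrational rotations.

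\subsection{On Weyl sums and the proof of Theorem \ref{Main}}
Write $e(t)=e^{2\pi i t}$. The Fourier coefficients of the measures in Theorem \ref{Main} are averages of $e((am^k+bn^k)x)$, and since $m>n$ we have $am^k+bn^k=(a+o(1))m^k$. It is therefore enough to have a one dimensional statement that tolerates such an error in the frequencies.

\begin{theorem} \label{Weyl}
Let $\mu$ be a $T_p$ invariant ergodic probability measure on $[0,1)$ of positive entropy. Let $\beta>1$ be real with $\beta\not\sim p$, and let $\xi_k$ be real numbers such that $\xi_k/\beta^k\rightarrow c\in\mathbb{R}\setminus\{0\}$. Then
$$\avg e(\xi_k x)\rightarrow 0,\quad\text{for $\mu$ almost every } x.$$
\end{theorem}

For integer sequences satisfying arithmetic conditions, results of this type go back to Meiri \cite{Meiri} and Lindenstrauss \cite{Lin}. Meiri's class contains $am^k+bn^k$ when $\gcd(mn,p)=1$, which gives that case of Theorem \ref{Main} part (2). In Theorem \ref{Weyl} only the size of $\xi_k$ matters.

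The plan of the proof is Hochman's \cite{Hoc}, and its first step originates in \cite{HS}. One replaces $e(\xi_k x)$ by its conditional expectation given the base $p$ digits of $x$ down to a scale comparable to $\beta^{-k}$. In absolute value, this is the Fourier transform of a continuous measure, dilated by a factor that is driven by an irrational rotation. At high frequencies such transforms are small on average over the dilation. Lemmas \ref{atoms} and \ref{orth} and Claim \ref{decay} below are versions of ingredients of \cite{Hoc}, which we prove directly. We depart from \cite{Hoc} in three places.
\begin{itemize}
\item We work with a sequence of frequencies rather than with the orbit of a map. After conditioning and rescaling, the term $bn^k$ moves the argument of a Lipschitz function by $o(1)$. This observation replaces all of the two dimensional analysis in \cite{Alg}.

\item With $\alpha=\log\beta/\log p$, Hochman conditions on the digits up to position $\lfloor k\alpha\rfloor$. For this he derives, from the ergodic Theorem for a suspension, a joint equidistribution Theorem along these times. He then identifies the average of its limit measures, and passes to a model in which the conditional measures vary continuously. We condition up to position $\lfloor s+k\alpha\rfloor$ for a typical $s$, so that the ergodic Theorem for the suspension applies as it stands (Claim \ref{offset}).

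\item In \cite{Hoc} high frequencies are reached by applying a power of $T_p$ to $x$, which requires integer frequencies. We discard the first $L$ terms of the sequence, which multiplies $c$ by $\beta^L$. This is the counterpart of the familiar identity $\widehat{\nu}(a)=\widehat{\nu}(am^L)$ for $T_m$ invariant measures $\nu$.
\end{itemize}

The proof of Theorem \ref{Main} is complete at the end of Section \ref{Section main}. Section \ref{Section pert} is a supplement, in which we perturb the initial point, allow more bases, and remove the restriction $m>p$ from part (1).

\medskip
\noindent\textbf{Notation} For a probability measure $\nu$ on $\mathbb{R}$ and $t\in\mathbb{R}$ we write $\widehat{\nu}(t)=\int e(ty)\,d\nu(y)$. The integer and fractional parts of $t$ are $\lfloor t\rfloor$ and $\{t\}$. From now on $\mu$ is as in Theorem \ref{Weyl}, and $h>0$ is its entropy.

\section{Preliminaries}
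\subsection{Digits and conditional measures}
Let $\Omega=\{0,\dots,p-1\}^{\mathbb{Z}}$, with the shift $(\sigma\omega)_j=\omega_{j+1}$. Let $\PP$ be the natural extension of $\mu$. This is the $\sigma$ invariant ergodic measure on $\Omega$ under which $\omega^+=(\omega_1,\omega_2,\dots)$ is distributed as the base $p$ digits of a $\mu$ random point. Expectations are taken with respect to $\PP$. For $r\in\mathbb{Z}$ let $\F_r$ be the sigma algebra generated by the coordinates $\omega_j$ with $j\leq r$. Put
$$X(\omega)=\sum_{j=1}^{\infty}\omega_jp^{-j},\qquad X_r(\omega)=\sum_{j=1}^{r}\omega_jp^{-j}\quad(r\geq0).$$
Then $X$ has law $\mu$. Let $\mu_\omega$ be the conditional law of $X$ given $\F_0$, a probability measure on $[0,1]$.

For $r\geq 0$ we have $X=X_r+p^{-r}X\circ\sigma^r$. Here $X_r$ is $\F_r$ measurable, and by stationarity the conditional law of $X\circ\sigma^r$ given $\F_r$ is $\mu_{\sigma^r\omega}$. Hence for every $\xi\in\mathbb{R}$, almost surely,
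\begin{equation}\label{Eq cond}
\bigl|\E\bigl(e(\xi X)\mid\F_r\bigr)(\omega)\bigr|=\bigl|\widehat{\mu}_{\sigma^r\omega}(\xi p^{-r})\bigr|.
\end{equation}

Positive entropy enters only through the following standard fact.

\begin{Lemma}\label{atoms}
For $\PP$ almost every $\omega$ the measure $\mu_\omega$ has no atoms.
\end{Lemma}
\begin{proof}
Let $\PP_\omega$ be the conditional law of $\omega^+$ given $\F_0$, and let $q(\omega)=\PP_\omega([\omega_1])$, where brackets denote cylinder sets. The entropy of a stationary process is the conditional entropy of one symbol given the past, so $\E(-\log q)=h$. By the chain rule for conditional probabilities and the ergodic Theorem, almost surely
$$\PP_\omega([\omega_1,\dots,\omega_r])=\prod_{j=0}^{r-1}q(\sigma^j\omega)=\exp\bigl(-r(h+o(1))\bigr)\rightarrow0.$$
So the event that $\omega^+$ is an atom of $\PP_\omega$ has probability zero. Its conditional probability given $\F_0$ is the total mass of the atoms of $\PP_\omega$, and therefore $\PP_\omega$ almost surely has no atoms. The same holds for $\mu_\omega$, which is the image of $\PP_\omega$ under a map that is at most two-to-one.
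\end{proof}

\subsection{Relating Weyl sums to conditional expectations}
\begin{Lemma}\label{orth}
Let $\beta>1$. Let $\xi_k$ be real numbers and $0\leq r_0\leq r_1\leq\cdots$ integers, such that $\xi_k=O(\beta^k)$ and $p^{-r_k}=O(\beta^{-k})$. Put
$$Y_k=e(\xi_kX)-\E\bigl(e(\xi_kX)\mid\F_{r_k}\bigr).$$
Then $A_N:=\avg Y_k\rightarrow0$ almost surely.
\end{Lemma}
\begin{proof}
Let $k<l$. The variable $Y_k'=e(\xi_kX_{r_l})-\E(e(\xi_kX)\mid\F_{r_k})$ is $\F_{r_l}$ measurable, so it is orthogonal to $Y_l$. Since $|X-X_{r_l}|\leq p^{-r_l}$ and $|Y_l|\leq2$,
$$\bigl|\E(Y_k\overline{Y_l})\bigr|=\bigl|\E\bigl((Y_k-Y_k')\overline{Y_l}\bigr)\bigr|\leq4\pi|\xi_k|p^{-r_l}=O(\beta^{k-l}).$$
Expanding the square gives $\E|A_N|^2=O(1/N)$. Thus $\sum_M|A_{M^2}|^2$ has finite expectation, and $A_{M^2}\rightarrow0$ almost surely. As the $Y_k$ are bounded, $|A_N-A_{M^2}|=O(1/M)$ for $M^2\leq N<(M+1)^2$, and the Lemma follows.
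\end{proof}

\section{Some properties of the measures $\mu_\omega$}
For $t\in\mathbb{R}$ define a function $F_t:\Omega\times[0,1)\rightarrow[0,1]$, and its mean, by
$$F_t(\omega,u)=|\widehat{\mu}_\omega(tp^u)|,\qquad \Phi(t)=\int F_t\,d(\PP\times\lambda).$$
Since $\mu_\omega$ is supported in $[0,1]$, its Fourier transform is $2\pi$-Lipschitz. Hence
\begin{equation}\label{Eq Lip}
|F_t-F_{t'}|\leq2\pi p\,|t-t'|\quad\text{everywhere}.
\end{equation}

\begin{Claim}\label{decay}
$\Phi(t)\rightarrow0$ as $|t|\rightarrow\infty$.
\end{Claim}
\begin{proof}
By the Cauchy--Schwarz inequality and Fubini's Theorem,
$$\Phi(t)^2\leq\E\iint\left(\int_0^1e\bigl(t(y-z)p^u\bigr)\,du\right)d\mu_\omega(y)\,d\mu_\omega(z).$$
The image of $\lambda$ under $u\mapsto p^u$ is absolutely continuous. So, by the Riemann--Lebesgue Lemma, the inner integral tends to $0$ whenever $y\neq z$. By Lemma \ref{atoms} the diagonal $y=z$ is almost surely $\mu_\omega\times\mu_\omega$ null, and we conclude by bounded convergence.
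\end{proof}

\begin{Claim}\label{offset}
Let $\alpha>0$ be irrational. There exists $s\in[0,1)$ such that, writing $r_k=\lfloor s+k\alpha\rfloor$ and $u_k=\{s+k\alpha\}$, for every $t\in\mathbb{R}$ the limit
$$G_t(\omega)=\lim_{N\rightarrow\infty}\avg F_t(\sigma^{r_k}\omega,u_k)$$
exists almost surely, and $\E G_t=\Phi(t)$.
\end{Claim}
\begin{proof}
The map $R(\omega,u)=(\sigma^{\lfloor u+\alpha\rfloor}\omega,\{u+\alpha\})$ preserves $\PP\times\lambda$, since it rotates $u$ and acts on each fiber by a power of $\sigma$. Its iterates are $R^k(\omega,s)=(\sigma^{\lfloor s+k\alpha\rfloor}\omega,\{s+k\alpha\})$. By Birkhoff's Theorem, for which $R$ need not be ergodic, the averages in question converge for $\PP\times\lambda$ almost every $(\omega,s)$ and all rational $t$. By \eqref{Eq Lip}, at every such point they converge for all real $t$. Using Fubini's Theorem, fix $s$ such that this holds for almost every $\omega$.

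By bounded convergence and the $\sigma$ invariance of $\PP$,
$$\E G_t=\lim_{N\rightarrow\infty}\avg\E|\widehat{\mu}_\omega(tp^{u_k})|=\int_0^1\E|\widehat{\mu}_\omega(tp^u)|\,du=\Phi(t).$$
The middle equality holds because the integrand is continuous on $[0,1]$, and $(u_k)$ equidistributes for $\lambda$ as $\alpha$ is irrational.
\end{proof}

\section{Proof of Theorem \ref{Weyl}}\label{Section Weyl}
Let $\alpha=\log\beta/\log p$, and take $s,r_k,u_k$ from Claim \ref{offset}, so that $p^{-r_k}=p^{u_k-s}\beta^{-k}$. Since $X$ has law $\mu$, we must show that
$$D:=\limsup_{N\rightarrow\infty}\left|\avg e(\xi_kX)\right|$$
vanishes almost surely. Fix $L\in\mathbb{N}$. Replacing $\xi_k$ by $\xi_{k+L}$ does not change $D$, and
$$\xi_{k+L}\,p^{-r_k}=t_k\,p^{u_k},\quad\text{where}\quad t_k:=p^{-s}\beta^{-k}\xi_{k+L}\longrightarrow t:=cp^{-s}\beta^L.$$
We apply Lemma \ref{orth} to the sequence $(\xi_{k+L})_k$, and then use \eqref{Eq cond} and \eqref{Eq Lip}. Almost surely,
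$$D\leq\limsup_{N\rightarrow\infty}\avg\bigl|\E\bigl(e(\xi_{k+L}X)\mid\F_{r_k}\bigr)\bigr|
=\limsup_{N\rightarrow\infty}\avg F_{t_k}(\sigma^{r_k}\omega,u_k)=G_t.$$
Therefore $\E D\leq\Phi(cp^{-s}\beta^L)$ for every $L$. Since $c\neq0$, letting $L\rightarrow\infty$ and using Claim \ref{decay} gives $\E D=0$. \qed

\section{Proof of Theorem \ref{Main}}\label{Section main}
By Lemma \ref{atoms}, $\mu=\int\mu_\omega\,d\PP(\omega)$ has no atoms. So the proposed limits give no mass to the boundary of the unit square, and it makes no difference whether we prove convergence on $[0,1]^2$ or on $\mathbb{T}^2$. On $\mathbb{T}^2$ it suffices to check each of the countably many Fourier coefficients. The coefficient of the empirical measure at $(a,b)\in\mathbb{Z}^2\setminus\{(0,0)\}$ is
\begin{equation}\label{Eq coef}
\avg e\bigl((am^k+bn^k)x\bigr).
\end{equation}
If $a\neq0$, then \eqref{Eq coef} tends to $0$ for $\mu$ almost every $x$, by Theorem \ref{Weyl} with $\beta=m$ and $c=a$. Now let $a=0$ and $b\neq0$. If $n=p$, then \eqref{Eq coef} tends to $\widehat{\mu}(b)$ almost everywhere by the ergodic Theorem. If $n\not\sim p$, then it tends to $0$ almost everywhere by Theorem \ref{Weyl} with $\beta=n$ and $c=b$. These limits are the Fourier coefficients of $\lambda\times\mu$ in case (1), and of $\lambda\times\lambda$ in case (2). \qed

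\section{Perturbing the initial point and adding bases}\label{Section pert}
The next result contains the affine version of Theorem \ref{Main} given in (\cite{Alg}, Theorem 6.1). It also covers the map $T_m\times T_p$ with $m<p$, a case that is not treated in \cite{Alg} or in its sequel \cite{Alg2}. For that case we project to the remote past of the digit process, a known device for pointwise ergodic averages (compare Derrien and Lesigne \cite{DL}).

\begin{theorem}
Let $m_1>\dots>m_d>1$ be integers, each independent of $p$, and let $f_i(x)=c_ix+v_i$ be real affine maps with $c_i\neq0$. Then for $\mu$ almost every $x$ the sequence
$$\bigl(T_{m_1}^kf_1(x),\dots,T_{m_d}^kf_d(x),T_p^kx\bigr)\in\mathbb{T}^{d+1}$$
equidistributes for $\lambda^d\times\mu$.
\end{theorem}
\begin{proof}
We first insert weights into the previous arguments. Let $w_k$ be $\F_0$ measurable, with $|w_k|\leq1$. Lemma \ref{orth} holds with $w_kY_k$ in place of $Y_k$, by the same proof, because $w_k\overline{w_l}Y_k'$ is still $\F_{r_l}$ measurable. In Section \ref{Section Weyl} the weights then disappear when we take absolute values. So, for $\xi_k$ as in Theorem \ref{Weyl},
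\begin{equation}\label{Eq weights}
\avg w_k\,e(\xi_kX)\rightarrow0\quad\text{almost surely}.
\end{equation}

Now consider the Fourier coefficient at $(a_1,\dots,a_d,b)\in\mathbb{Z}^{d+1}$. If all the $a_i$ vanish, it tends to $\widehat{\mu}(b)$ by the ergodic Theorem. Otherwise we must show that almost surely
$$S_N:=\avg w_k\,e\bigl((\xi_k+bp^k)X\bigr)\rightarrow0,\quad\text{where}\quad \xi_k=\sum_ia_ic_im_i^k,\quad w_k=e\Bigl(\sum_ia_iv_im_i^k\Bigr).$$
Let $\beta$ be the largest $m_i$ with $a_i\neq0$. Then $\beta\neq p$, and $\xi_k/\beta^k$ has a non-zero limit. If $\beta>p$, we apply \eqref{Eq weights} to the sequence $\xi_k+bp^k$ and are done.

Suppose that $\beta<p$. Fix $M\in\mathbb{N}$ and let $g_M=\E(e(bX)\mid\F_{-M})$. We have $e(bp^kX)=e(bX)\circ\sigma^k$. Also, for $k\geq M$ the variable $e(\xi_kX)$ is within $O((\beta/p)^k)$ of the $\F_{k-M}$ measurable variable $e(\xi_kX_{k-M})$. Hence
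$$\E\bigl(e((\xi_k+bp^k)X)\mid\F_{k-M}\bigr)=(g_M\circ\sigma^k)\,e(\xi_kX)+O\bigl((\beta/p)^k\bigr).$$
The weighted form of Lemma \ref{orth}, with $p$ in place of $\beta$ and $r_k=\max\{k-M,0\}$, now gives
$$S_N=\avg w_k\,(g_M\circ\sigma^k)\,e(\xi_kX)+o(1)\quad\text{almost surely}.$$
By the reverse martingale Theorem, $g_M$ converges in $L^1$ to $g=\E(e(bX)\mid\bigcap_j\F_{-j})$. Every $g\circ\sigma^k$ is $\F_0$ measurable, so \eqref{Eq weights} applies with the weights $w_k\cdot(g\circ\sigma^k)$. Subtracting, and using the ergodic Theorem, we find that almost surely
$$\limsup_{N\rightarrow\infty}|S_N|\leq\lim_{N\rightarrow\infty}\avg|g_M-g|\circ\sigma^k=\E|g_M-g|.$$
Letting $M\rightarrow\infty$ completes the proof.
\end{proof}

\end{document}
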